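\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

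\title[Recovering a cluster-tilting object]{Recovering a cluster-tilting object from its ungraded quiver in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a cluster-tilting object over a weighted projective line is determined by its ungraded quiver, up to autoequivalence and choice of parameters. We give a polynomial time algorithm which decides whether an arbitrary quiver comes from a cluster-tilting object over a weighted projective line or a wild hereditary algebra, and which finds the object if it exists. In particular, mutation-acyclicity of quivers with any number of vertices is decidable in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field, and let $\cH$ be a connected hereditary category with a tilting object, not of Dynkin type. By \cite{H} we may assume, up to derived equivalence, that $\cH$ comes from a weighted projective line $\bbX$ or from a wild hereditary algebra $H$. A cluster-tilting object $T$ in the cluster category of $\cH$ (see \cite{BMRRT}) has a quiver $Q_T$, whose arrows carry a natural grading.

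Bertani-{\O}kland, Oppermann and Wr{\aa}lsen proved that over $\bbX$ one can recover $T$, up to a line bundle twist and the choice of parameters, from three pieces of data: the quiver, its grading, and the ranks of the summands \cite[Theorem~6.1]{BOW}. Their algorithm assumes that the data come from some $T$, and no bound on its running time is given. In \cite[Section~7]{BOW} they ask how much can be read off from the ungraded quiver.

We prove that the ungraded quiver suffices, in the following two senses.
\begin{itemize}
\item \emph{Uniqueness} (Theorem~\ref{thm.unique}). The quiver determines the weights of $\bbX$. It determines $T$ up to a twist and the choice of parameters, except that in tubular type one must allow all autoequivalences of the derived category. These operations preserve the quiver, so the statement is optimal.
\item \emph{Recognition and recovery} (Theorem~\ref{thm.main}). Given an \emph{arbitrary} quiver $Q$, one can decide whether $Q=Q_T$ for some $\cH$ and $T$. If so, one can compute the type of $\cH$, the classes of the summands of $T$, and the grading. The time needed is polynomial in the number of vertices and the \emph{logarithm} of the number of arrows.
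\end{itemize}

It follows that one can decide in polynomial time whether a quiver is mutation equivalent to an acyclic quiver (Corollary~\ref{cor.acyclic}). The lack of an algorithm for this problem is pointed out in \cite[Section~7]{BOW}. For three vertices it was solved in \cite{ABBS,BBH}. Decidability for four vertices was proved recently by Armstrong-Williams, Hirst, Jackson and Lee \cite{AHJL}, by a search through $O(m^{24})$ quivers, where $m$ is the largest arrow multiplicity. To our knowledge decidability was open for five or more vertices.

Some cases of uniqueness were known. Cluster-tilted algebras coming from hereditary algebras are determined by their quivers \cite{BIRS}, and Theorem~\ref{thm.unique}(a) is essentially known as well (compare \cite{ASS}). Fu and Geng proved that the cluster-tilting graph of $\bbX$ is connected \cite{FG1}, and that the endomorphism algebra of $T$ is determined by its quiver if $\bbX$ has at most three weights \cite{FG2}. The recovery of exceptional sequences from their Cartan matrices is studied in \cite{LM3}.

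Our first step, recovering the Euler form from chordless cycles, adapts an idea of Fomin and Neville \cite{FN}; for mutation-acyclic quivers see \cite{S,N}. The main new ingredients are a polynomial time method for finding the simple roots of a root system from generating roots and a height function, and the construction of suitable height functions from the quiver.

Section~\ref{sec.background} collects the results we use. In Section~\ref{sec.euler} we recover the Euler form, and in Section~\ref{sec.unique} we deduce uniqueness and count the sink-source distributions in tubular type. Section~\ref{sec.reduction} treats the reduction of roots, and Section~\ref{sec.recover} gives the algorithm. In Section~\ref{sec.conclusions} we return to the questions of \cite{BOW}.

\section{Background}\label{sec.background}

\subsection{Cluster categories and the natural grading}

From now on $\cH$ is one of the following categories, as in \cite[Section~4]{BOW}:
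\begin{itemize}
\item $\coh\bbX$, for a weighted projective line $\bbX$ with weights $p_i\ge2$;
\item $\cH_H=\mathcal I[-1]\vee\mathcal P\vee\mathcal R\subset D^b(H)$, formed from the preinjective, preprojective and regular modules over a connected wild hereditary algebra $H$.
\end{itemize}
Tame hereditary algebras are covered by the domestic $\bbX$.

The cluster category is $\cC_\cH=D^b(\cH)/F$, where $F=\tau^{-1}[1]$. Each $F$-orbit of indecomposables meets $\cH$ once, and this identifies cluster-tilting objects with tilting objects of $\cH$ \cite[Proposition~3.4]{BMRRT}. Let $T=T_1\oplus\dots\oplus T_n$ be such an object, always assumed basic. The quiver $Q_T$ of $\Gamma=\End_{\cC_\cH}(T)$ is connected and has no loops or $2$-cycles. Replacing $T_l$ by the other complement $T_l^*$ mutates $Q_T$ at $l$ \cite{BMR,BKL}.

In the \emph{natural grading}, maps $T_i\to F^aT_j$ have degree $a$. Only $a=0,1$ occur. The algebra $\Lambda=\End_\cH(T)$ has an acyclic quiver and global dimension at most two. If $S_i$ are its simple modules, then there are $\dim\Ext^1(S_j,S_i)$ arrows $i\to j$ of degree zero and $\dim\Ext^2(S_i,S_j)$ of degree one.

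Exactly one of $\Ext^1_\cH(T_i^*,T_i)$ and $\Ext^1_\cH(T_i,T_i^*)$ is nonzero. One calls $T_i$ a \emph{source} in the first case and a \emph{sink} in the second.

\begin{theorem}[{\cite[Propositions~3.6, 4.2, 4.5]{BOW}, extending work of H\"ubner}]\label{thm.bow}\mbox{}
\begin{enumerate}
\item Identify $D^b(\Lambda)$ with $D^b(\cH)$. Then $S_i\in\cH$ if $T_i$ is a source, and $S_i\in\cH[1]$ if $T_i$ is a sink.
\item An arrow $i\to j$ has degree one if and only if $T_i$ is a sink and $T_j$ is a source. In particular parallel arrows have equal degrees.
\item Mutation at a sink $T_l$ turns an arrow of degree $a$ ending in $l$ into an opposite arrow of degree $-a$, and one starting in $l$ into an opposite arrow of degree $1-a$. For a source the two rules are interchanged. Degrees add in composite arrows, and all other surviving arrows keep their degrees.
\end{enumerate}
\end{theorem}

\subsection{Roots and exceptional bases}

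Let $L$ be a lattice with an integral symmetric form $(-,-)$. If $(\beta,\beta)=2$ we put $s_\beta x=x-(x,\beta)\beta$. For a set $B$ of such vectors, $W(B)$ is the group generated by their reflections, and $R(B)=W(B)B$. The set $R(B)$ does not change when $\beta\in B$ is replaced by $\pm w\beta$ with $w\in W(B\setminus\{\beta\})$.

We call $B$ \emph{obtuse} if $(\beta,\gamma)\le0$ for distinct $\beta,\gamma\in B$. Then each element of $R(B)$ is, up to sign, a sum of elements of $B$. An obtuse basis $\Delta$ of $L$ is a \emph{simple system}. Its reflections are Coxeter generators of $W(\Delta)$, and $R(\Delta)$ is the set of real roots.

Suppose that $(x,y)=\eu xy+\eu yx$ for an integral bilinear form $\eu--$. A basis $(x_1,\dots,x_n)$ is \emph{exceptional} if $\eu{x_i}{x_i}=1$ and $\eu{x_j}{x_i}=0$ for $j>i$. Then $\Phi=s_{x_1}\cdots s_{x_n}$ is the Coxeter transformation, characterized by $\eu xy=-\eu y{\Phi x}$. We put $F=-\Phi^{-1}$, so that $\eu{Fy}x=\eu xy$. Isometries of $\eu--$ commute with $\Phi$ and $F$.

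Two exceptional bases are \emph{braid equivalent} if they are related by sign changes and moves $(x,y)\leftrightarrow(s_xy,x)$ on consecutive entries. On the reflections these moves give the Hurwitz action.

\begin{theorem}\label{thm.hurwitz}
Let $W$ be a Coxeter group of rank $n$.
\begin{enumerate}
\item \cite[Theorem~1.4]{IS} All factorizations of a Coxeter element into $n$ reflections are Hurwitz equivalent.
\item \cite[Lemma~2.3]{WY} A factorization of an element of Coxeter length $m$ into $m+2$ reflections is Hurwitz equivalent to one whose last two factors are equal.
\end{enumerate}
\end{theorem}

\subsection{Grothendieck groups}

We equip $K_0(\cH)$ with the Euler form. The functors $\tau$ and $F$ induce the maps $\Phi$ and $F$ above. An exceptional object of $\cH$ is determined by its class. For an exceptional pair $(X,Y)$, one of $\Hom(X,Y)$ and $\Ext^1(X,Y)$ vanishes. Mutation of complete exceptional sequences realizes the braid moves up to sign, and it is transitive. See \cite{CB,M1,M2} for these facts.

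\subsubsection{Wild hereditary algebras}

The simple $H$-modules give a simple system $\Delta_H$. By a \emph{root} of $K_0(\cH_H)$ we mean an element of $R(\Delta_H)$. Up to sign, each root is the class of an indecomposable object \cite{K}. The nonregular indecomposables of $\cH_H$ are the $\tau^mP_i$, with $m\in\bbZ$ and $P_i$ an indecomposable projective $H$-module.

\begin{theorem}[\cite{PT,R,T}]\label{thm.perron}
The spectral radius $\rho$ of $\Phi$ is greater than one, and $\rho^{\pm1}$ are simple eigenvalues. There are real linear forms $f,g$ with $f\Phi=\rho^{-1}f$ and $g\Phi=\rho g$ such that $f$ is positive on all indecomposables of $\cH_H$, while $g$ is positive on the regular ones and negative on the others.
\end{theorem}

We call a root $x$ \emph{effective} if $f(x)>0$.

\subsubsection{Weighted projective lines}

We refer to \cite{GL,M2}. Let $\delta$ be the class of a simple sheaf at an ordinary point. It lies in the radical of $(-,-)$, and $\rk x=\eu x\delta$. All eigenvalues of $\Phi$ are roots of unity. Let $S_{i,0}$ be the simple sheaf at the $i$-th weighted point with $\Hom(\cO,S_{i,0})\ne0$, and put $S_{i,j}=\tau^jS_{i,0}$. The \emph{standard basis}
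\[
[S_{i,j}]\quad(0<j<p_i),\qquad[\cO],\qquad[\cO(\vec c)]=[\cO]+\delta
\]
comes from an exceptional sequence, and its Gram matrix depends only on the weights. Its image in $K_0/\bbZ\delta$ is a simple system $\Delta_\bbX$, whose graph is a star with centre $[\cO]$ and arms of type $A_{p_i-1}$. Here a \emph{root} is a class whose image lies in $R(\Delta_\bbX)$.

A weight preserving bijection between the weighted points of $\bbX$ and $\bbX'$ identifies the standard bases. We call the resulting isometry a \emph{change of parameters}.

\begin{lemma}\label{lem.star}
Let $x\in K_0(\coh\bbX)$ with $\eu xx=1$.
\begin{enumerate}
\item If $\rk x=1$, then $x$ is a root and is the class of a line bundle.
\item If $\rk x=0$, then modulo $\delta$ it is a root of one arm. The sum of its $\Phi$-orbit is $\ell\delta$ with $\ell\neq0$, and $\ell=1$ exactly when $x$ is one of the $[S_{i,j}]$, $0\le j<p_i$.
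\item If $x$ is a root, then its $\Delta_\bbX$-coordinates have absolute value at most $\max(1,|\rk x|)$.
\end{enumerate}
An isometry $K_0(\coh\bbX')\to K_0(\coh\bbX)$ with $\delta'\mapsto\delta$ is a change of parameters followed by a line bundle twist.
\end{lemma}

\begin{proof}
Write $x\equiv r[\cO]+\sum x_{ij}[S_{i,j}]$ modulo $\delta$, and put $x_{i0}=0$ and $x_{ip_i}=r$. Then
\[
\eu xx=r^2+\frac12\sum_i\Big(\sum_{j=1}^{p_i}(x_{ij}-x_{i,j-1})^2-r^2\Big).
\]
The reflections of an arm permute its differences $x_{ij}-x_{i,j-1}$.

For $r=1$ each arm has exactly one nonzero difference, which gives (a). For $r=0$ we get $x=[S_{i,a+1}]+\dots+[S_{i,a+b}]+m\delta$ with $0<b<p_i$. Then $\ell=b+mp_i$, which gives (b). If $x$ is a root with $r>0$, then $x_{i1}\ge0$, and this remains true after any permutation of the differences. So all differences are nonnegative, and (c) follows.

By (a), an isometry as in the last statement preserves $[\cO]$ after a twist. By (b) it matches the $\Phi$-orbits of the $[S_{i,j}]$. Within its orbit, $[S_{i,0}]$ is the only class $x$ with $\eu{[\cO]}x=1$.
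\end{proof}

We call a root \emph{effective} if it has positive rank, or has rank zero and $\ell>0$.

The radical of $(-,-)$ is $\bbZ\delta$ unless $\bbX$ is tubular. In the tubular case we use the following facts from \cite{LM1,LM2}. The radical has rank two, and the Euler form is nondegenerate on it. Its primitive vectors $\pm\delta_\mu$ are indexed by $\mu\in\bbQ\cup\{\infty\}$, and an indecomposable sheaf $X$ has slope $\mu$ if and only if $\eu{[X]}{\delta_\mu}=0$. The functor $\tau$ preserves slopes, and nonzero maps between indecomposables do not decrease them. The autoequivalences of $D^b(\coh\bbX)$ act transitively on the primitive radical vectors. The preimages of $\coh\bbX$ under them are exactly the shifts of the categories $\cH_\mu$, whose indecomposables are the $X$ of slope $>\mu$ and the $X[1]$ with $X$ of slope $\le\mu$.

\subsection{Realizing exceptional bases}

For both kinds of $\cH$, exactly one of the roots $\pm x$ is effective, and $F$ interchanges effective and noneffective roots. By transitivity of mutation, the set $B$ of classes of a complete exceptional sequence satisfies
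\begin{equation}\label{eq.generate}
R(B)=R(\Delta_H),\qquad\text{respectively}\qquad R(B\bmod\delta)=R(\Delta_\bbX).
\end{equation}
Its members are effective roots.

We need a converse. It is due to \cite{IS} for modules. For sheaves it is a form of Hurwitz transitivity in extended Weyl groups (compare \cite{BWY}), and we include a proof.

\begin{proposition}\label{prop.realize}
An exceptional basis $(x_1,\dots,x_n)$ of $K_0(\cH)$ consisting of effective roots comes from an exceptional sequence in $\cH$. If $\eu{x_i}{x_j}\ge0$ for all $i,j$, then the direct sum of this sequence is a tilting object.
\end{proposition}

\begin{proof}
The second claim follows from the first. For the first it suffices to find a braid equivalent basis which comes from an exceptional sequence. For $\cH_H$ this is Theorem~\ref{thm.hurwitz}(a).

For $\coh\bbX$, the standard basis shows that $\Phi$ induces an element of length $n-2$ in $W(\Delta_\bbX)$. By Theorem~\ref{thm.hurwitz}(b) we may assume that $x_n=x_{n-1}+m\delta$ and $\rk x_{n-1}\ge0$. Then
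\[
0=\eu{x_n}{x_{n-1}}=1-m\rk x_{n-1},
\]
so $m=\rk x_{n-1}=1$. By Lemma~\ref{lem.star}(a), after a twist we have $x_{n-1}=[\cO]$ and $x_n=[\cO(\vec c)]$. Now $x_1,\dots,x_{n-2}$ form an exceptional basis of the span of the $[S_{i,j}]$ with $0<j<p_i$, and they are roots of the arms. Theorem~\ref{thm.hurwitz}(a), applied to the arms, takes us to the standard basis.
\end{proof}

In particular a change of parameters carries tilting objects to tilting objects.

\section{Recovering the Euler form}\label{sec.euler}

In this section we show that $Q_T$ determines $K_0(\cH)$ with its Euler form and its roots. Let $Q$ be a connected quiver without loops or $2$-cycles on the vertices $1,\dots,n$. Let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$.

\begin{definition}
A \emph{grading} of $Q$ is a family of integers $d_{ij}$, defined when $b_{ij}\ne0$, with $d_{ij}+d_{ji}=1$. For $b_{ij}>0$ we regard $d_{ij}$ as the degree of the arrows $i\to j$. For $r\in\bbZ^n$ we put $d^r_{ij}=d_{ij}+r_i-r_j$. We call $d$ \emph{directed} if there is a total order $\prec$ on the vertices such that $d_{ij}=1$ whenever $i\prec j$.
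\end{definition}

For directed $d$, let $L_d$ be the lattice with basis $e_1,\dots,e_n$ and
\begin{equation}\label{eq.euler}
\eu{e_i}{e_i}=1,\qquad\eu{e_i}{e_j}=d_{ij}b_{ij}\quad(i\ne j),
\end{equation}
where the product is zero if $b_{ij}=0$. Since $\eu{e_i}{e_j}-\eu{e_j}{e_i}=b_{ij}$, this Gram matrix determines $Q$ and $d$. Let $t_1,\dots,t_n$ be the dual basis, so $\eu{t_i}{e_i}=1$ and $\eu{t_i}{e_j}=0$ for $i\ne j$.

If $1\prec\dots\prec n$, then $(e_1,\dots,e_n)$ is exceptional and $t_i=s_{e_n}\cdots s_{e_{i+1}}e_i$. Thus $(t_n,\dots,t_1)$ is a braid equivalent exceptional basis. We put $R_d=R(\{e_i\})=R(\{t_i\})$.

The natural grading $d$ of $Q_T$ is directed, and the description of the arrows by $\Ext$-groups says that
\[
L_d=K_0(\cH),\qquad e_i=[S_i],\qquad t_i=[T_i].
\]

By a cycle we mean a cycle in the underlying simple graph. Its \emph{degree} is the sum of the degrees of the arrows passed forwards, minus the sum for those passed backwards. The next argument is a graded version of the uniqueness of totally proper cyclic orderings in \cite{FN}.

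\begin{proposition}\label{prop.cycles}
In the natural grading of $Q_T$, an oriented chordless cycle, passed forwards, has degree one. A nonoriented chordless cycle has degree zero.
\end{proposition}

\begin{proof}
We use induction on the length, for all $T$ at once. An oriented triangle has an arrow of degree one, since the quiver of $\Lambda$ is acyclic. It has only one by Theorem~\ref{thm.bow}(b). A nonoriented triangle consists of $i\to l\to j$ and $i\to j$. After mutation at $l$, the composite arrows are parallel to the old arrows $i\to j$ and so have the same degree. Hence the triangle has degree zero.

Let the length be at least four. If the cycle contains a path $i\to l\to j$, mutate at $l$ and replace this path by the composite arrow. We obtain a shorter chordless cycle of the same degree, which is oriented if and only if the old one was.

If there is no such path, mutate at any vertex $l$ of the cycle. The two arrows at $l$ are reversed, and their degrees $a,b$ become $c-a,c-b$ with the same $c$. One of them is passed forwards and one backwards, so the degree of the cycle is unchanged. The cycle is still chordless and nonoriented, and now the previous case applies.
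\end{proof}

Cutting along chords writes any cycle as a sum of at most $n$ chordless cycles. So the degrees of all cycles are determined by the quiver, and we obtain the following.

\begin{corollary}\label{cor.cohomologous}
If $Q_T=Q_{T'}$, with natural gradings $d$ and $d'$, then $d'=d^r$ for some $r\in\bbZ^n$.
\end{corollary}

The next lemma is a numerical counterpart of the derived equivalences in \cite{AO}.

\begin{lemma}\label{lem.flip}
Let $d$ be directed, and assume that $d'=d^r$ takes values in $\{0,1\}$. Then $d'$ is directed, and $t_i'\mapsto F^{r_i}t_i$ is an isometry $L_{d'}\to L_d$ mapping $R_{d'}$ onto $R_d$.
\end{lemma}

\begin{proof}
Since $F$ is an isometry preserving $R_d$, we may add a constant to $r$ and assume $r\ge0$. Suppose $r\ne0$, and let $l$ be the $\prec$-last vertex at which $r$ is maximal. Then $d_{lj}=0$ for each neighbour $j$ of $l$. This follows from $j\prec l$ if $r_j=r_l$, and from $d'_{lj}\le1$ if $r_j<r_l$. By induction on $\sum r_i$ it is therefore enough to treat the case where $r$ is the $l$-th unit vector and all $d_{lj}$ vanish.

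Moving $l$ to the front of the order shows that $d'$ is directed. Put $e_l'=e_l$ and $e_j'=s_{e_l}e_j=e_j-b_{jl}e_l$ for $j\ne l$. For $i,j\neq l$ we have
\[
\eu{e_j'}{e_l'}=0,\qquad\eu{e_l'}{e_j'}=b_{lj},\qquad\eu{e_i'}{e_j'}=\eu{e_i}{e_j}.
\]
This identifies $L_{d'}$ with $L_d$ and $R_{d'}$ with $R_d$. Clearly $t_j'=t_j$ for $j\ne l$. Finally $t_l=e_l$, so $\eu{Ft_l}x=\eu x{e_l}$, and hence $t_l'=Ft_l$.
\end{proof}

\section{Uniqueness of the tilting object}\label{sec.unique}

In this section we compare two cluster-tilting objects with the same quiver.

\begin{theorem}\label{thm.unique}
Let $T\in\cC_\cH$ and $T'\in\cC_{\cH'}$ be cluster-tilting objects, with summands numbered so that $Q_T=Q_{T'}$ as ungraded quivers.
\begin{enumerate}
\item If $\cH=\cH_H$, then there is a triangle equivalence $D^b(\cH)\to D^b(\cH')$ sending each $T_i$ to $T_i'$.
\item If $\cH=\coh\bbX$, then $\cH'=\coh\bbX'$ for some $\bbX'$ with the same weights. There is an autoequivalence $G$ of $D^b(\cH)$ such that $T'$ arises, summand by summand, from the cluster-tilting object $GT$ by a change of parameters.
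\item In \textup{(b)} one may take $G$ to be a line bundle twist if $\bbX$ is not tubular, or if $\rk T_i=\rk T_i'$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $d'=d^r$ for the natural gradings. Lemma~\ref{lem.flip} gives an isometry
\[
\phi\colon K_0(\cH')\to K_0(\cH),\qquad[T_i']\mapsto F^{r_i}[T_i].
\]
Comparing spectral radii, we see that $\cH$ and $\cH'$ are of the same kind.

Suppose that $\phi$ or $-\phi$ sends all the $[T_i']$ to effective roots. Then all $r_i$ have the same parity. Since $|r_i-r_j|\le1$ for adjacent vertices, $r$ is constant. So in this situation we may take $r=0$, and then $\phi[T_i']=[T_i]$.

(a) By \eqref{eq.generate} the map $\phi$ preserves roots. As $\rho^{-1}$ is a simple eigenvalue, $f\phi$ is a multiple of $f'$. So we may take $r=0$, and then $\phi$ preserves effective roots. Let $\cH'=\cH_{H'}$. By Proposition~\ref{prop.realize}, $\phi$ sends the classes of the indecomposable projective $H'$-modules to those of a tilting object of $\cH$. By \eqref{eq.euler} its endomorphism algebra has the same quiver as $\End(H')$ and no relations. Hence $\phi$ is induced by a triangle equivalence. This sends $T_i'$ to $T_i[2k_i]$ for some integers $k_i$. They are all equal, because $\cH$ is hereditary and $\End_{\cH'}(T')$ is connected. A shift finishes the proof.

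(b) If $\phi\delta'=\pm\delta$, then we may again take $r=0$. Now $\phi\delta'=\delta$, since ranks of sheaves are nonnegative. By Lemma~\ref{lem.star} the claim holds with $G$ a twist. This covers all nontubular $\bbX$.

If $\bbX$ is tubular, choose $G$ with $G\phi\delta'=\delta$. Let $T_i''=F^{m_i}GT_i$ be the representative of $GT_i$ in $\coh\bbX$. A map $T_i\to F^aT_j$ corresponds to a map $T_i''\to F^{a+m_i-m_j}T_j''$, so $T''$ has natural grading $d^m$. The isometry attached to $d'=(d^m)^{r-m}$ is $G\phi$. Thus the previous paragraph applies to $T''$ and $T'$.

(c) It remains to show that $\varepsilon=\phi\delta'$ equals $\pm\delta$ if $\bbX$ is tubular and the ranks agree. We have $\eu{[T_i]}\varepsilon=\pm\eu{[T_i]}\delta$, so each $[T_i]$ is orthogonal to $\delta-\varepsilon$ or to $\delta+\varepsilon$. If both vectors are nonzero, then $T=U\oplus V$, where the summands of $U$ and $V$ have slopes $\mu<\nu$ respectively.

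Write $\delta_\nu=u+v$, with $u$ and $v$ in the spans of the summands of $U$ and $V$. For a summand $T_i$ of $V$ we have $\eu{[T_i]}{\delta_\nu}=0=\eu{[T_i]}u$. The Gram matrix of $V$ is invertible, so $v=0$. But then $\eu{\delta_\nu}{\delta_\mu}=\eu u{\delta_\mu}=0$, a contradiction.
\end{proof}

The quiver does not see the parameters, but the ungraded algebra does.

\begin{corollary}\label{cor.algebra}
If $\Gamma=\End_{\cC_\cH}(T)$ and $\Gamma'=\End_{\cC_{\cH'}}(T')$ are isomorphic, then $\cH$ and $\cH'$ are derived equivalent.
\end{corollary}

\begin{proof}
We may assume that the isomorphism matches the idempotents of $T_i$ and $T_i'$. After replacing $T$ by $GT$, the natural gradings of the quiver agree. Parallel arrows have equal degrees, so the composition $\Lambda\hookrightarrow\Gamma\simeq\Gamma'\twoheadrightarrow\Lambda'$ is onto modulo the square of the radical. Hence it is onto, and by symmetry it is bijective.
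\end{proof}

Outside tubular type, Theorem~\ref{thm.unique} shows that the quiver determines the grading and the sink-source distribution. In tubular type we can count the possibilities.

\begin{corollary}\label{cor.tubular}
Let $\bbX$ be tubular, and consider all cluster-tilting objects with the same numbered quiver as $T$. The number of their natural gradings is the number of distinct slopes among $T_1,\dots,T_n$. The number of their sink-source distributions is the number of distinct slopes among $T_1,\dots,T_n,T_1^*,\dots,T_n^*$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.bow}, a change of parameters affects neither datum. So by Theorem~\ref{thm.unique} we have to consider the representatives $F^{m_i}T_i$ and $F^{m_i^*}T_i^*$ in the categories $\cH_\mu$. Here an exponent is $1$ if the slope is at most $\mu$, and $0$ otherwise. The two numbers in the statement count the resulting vectors $m$ and $(m,m^*)$ modulo constant vectors. The grading is $d^m$, which proves the first claim.

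Write $\{T_i,T_i^*\}=\{X,Y\}$ with $\Ext^1(Y,X)\ne0$. If $m_i=m_i^*$, then vertex $i$ keeps its type. Otherwise $F$ is applied to $X$ only, since the slope of $X$ is at most that of $Y$. As $\Hom(FX,Y[1])=\Hom(X,\tau Y)\ne0$, the type changes. So the distribution is equivalent to the vector $m-m^*$. It also determines the grading, and hence $m$ modulo constants. This proves the second claim.
\end{proof}

\begin{example}
For the canonical tilting sheaf of type $(2,2,2,2)$, the summands have slopes $0,1,2$ and their complements have slopes $\frac43,\infty,\frac23$. So there are three gradings and six distributions. Two of the six are shown in \cite[Example~4.4]{BOW}.
\end{example}

\section{Reduction of roots}\label{sec.reduction}

In this section we prove the result on which the running time rests. All integers are written in binary.

\begin{theorem}\label{thm.reduction}
There is an algorithm with the following properties. Its input is a lattice with an integral symmetric form, a finite set $B$ of vectors with $(\beta,\beta)=2$, and an integral linear form $h$.
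\begin{enumerate}
\item Any output is a set $B'$ with $R(B')=R(B)$.
\item If $R(B)=R(\Delta)$ for a simple system $\Delta$ on which $h$ is positive, then it returns $\Delta$ in polynomial time.
\end{enumerate}
\end{theorem}

Lowering generating roots by reflecting them in each other is a classical procedure (see \cite{D}). Done one reflection at a time, it can take exponentially many steps. We show that only Euclidean subgraphs cause delay, and that these can be handled by translations.

For the rest of the section we assume the hypothesis of (b). We call $h(\beta)$ the \emph{height} of a root $\beta\in R(\Delta)$, and call $\beta$ positive if $h(\beta)>0$. The $\Delta$-coordinates of $\beta$ are bounded by $|h(\beta)|$. Since $B$ spans the lattice, Cramer's rule shows that the vectors of $\Delta$ have polynomial size in the input coordinates. Hence so does every root whose height has polynomial size.

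\subsection{The numbers game}

Fix an obtuse set of positive roots $\beta_1,\dots,\beta_k$, with reflections $s_1,\dots,s_k$ and Gram matrix $A$. Its graph has $a_{ij}=-(\beta_i,\beta_j)$ edges between $i\ne j$, and we put $a_{ii}=0$. Sets of vertices are regarded as full subgraphs.

A root $\beta$ has the \emph{position} $x\in\bbZ^k$ given by $x_i=-(\beta,\beta_i)$. If $x_i<0$ we may \emph{fire} $i$, that is, replace $\beta$ by $s_i\beta=\beta-|x_i|\beta_i$. We call $|x_i|$ the \emph{amount} fired. This is the numbers game of Mozes \cite{Mo}, and a \emph{play} is a sequence of firings. Put $C=200k^3$.

\begin{lemma}\label{lem.game}
Consider a play from position $y$ to position $z$, where all entries of $y$ and $z$ are at least $-r$ for some $r>0$. Let $v_j$ be the total amount fired at $j$. Suppose that $v_i\ge C^2r$, and let $J$ be the connected component of $\{j\mid v_j>Cr\}$ containing $i$. Then $J$ is a Euclidean graph, $y_j\le32k^2r$ for $j\in J$, and $y_l>Cr$ for every $l\notin J$ adjacent to $J$.
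\end{lemma}

\begin{proof}
We rescale so that $r=1$. Note that $z=y+Av$. Let $P_{jl}$ be $a_{jl}$ times the sum of all products $uu'$, where $u$ is the amount of a firing at $j$ and $u'$ that of a later firing at $l$. Then $P_{jl}\ge0$ and $P_{jl}+P_{lj}=a_{jl}v_jv_l$.

If $j$ is fired with amount $u$ when the totals so far are $v'$, then $u+2v_j'+y_j=\sum_la_{jl}v_l'$. Multiplying by $u$ and summing over the firings at $j$ gives the first of the identities
\begin{equation}\label{eq.flow}
v_j^2+v_jy_j=\sum_lP_{lj},\qquad v_j^2-v_jz_j=\sum_lP_{jl}.
\end{equation}
The second follows from the first and $z=y+Av$.

Let $K$ be a component of $\{j\mid v_j>\theta\}$, where $\theta\ge1$. Put $V=\max_Kv_j$ and
\[
q_K=\sum_{j\in K}v_j^2-\sum_{\{j,l\}\subset K}a_{jl}v_jv_l.
\]
A vertex $l\notin K$ adjacent to $K$ has $v_l\le\theta$, so $\sum_jP_{lj}\le v_l^2+v_l\le2\theta^2$. Summing \eqref{eq.flow} over $K$ therefore gives
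\[
q_K+\sum_{j\in K}v_jy_j\le2k\theta^2,\qquad q_K-\sum_{j\in K}v_jz_j\ge0.
\]
As $y_j,z_j\ge-1$, we conclude that
\begin{equation}\label{eq.estimates}
\sum_{j\in K}v_j(y_j+1)\le2k\theta^2+2kV,\qquad q_K\le2k\theta^2+kV.
\end{equation}

Now let $V=\max_Jv_j\ge C^2$. The first estimate, for the component $J$ and $\theta=C$, gives $v_j(y_j+1)\le4kV$ on $J$. Next take $\theta=V/(8k)\ge C$, and let $K\subset J$ be a component for this $\theta$ on which the value $V$ is attained. Then
\begin{equation}\label{eq.small}
y_j+1\le32k^2\qquad(j\in K).
\end{equation}

Suppose that $K$ is a Dynkin graph. The diagonal entries of its inverse Cartan matrix are at most $4k$, so $V^2\le8kq_K$ by the Cauchy--Schwarz inequality. The second estimate in \eqref{eq.estimates} then gives $V^2\le V^2/4+8k^2V$. This contradicts $V\ge C^2$.

Hence $K$ contains a Euclidean subgraph $K'$, not necessarily full. Let $\eta\in\bbZ^k$ be its null root. Then $\eta_j\le6$ and $(A\eta)_j\le0$ for all $j$. By \eqref{eq.small},
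\[
\sum_j|(A\eta)_j|\,v_j=\sum_j\eta_j(y_j-z_j)\le192k^3<C.
\]
So $(A\eta)_j=0$ for every $j\in J$. This means that $K'$ is full and that no other vertex of $J$ is adjacent to it. Thus $K'=K=J$.

Finally, let $l\notin J$ be adjacent to $J$. Then
\[
y_l=z_l-2v_l+\sum_ja_{lj}v_j\ge-1-2C+\frac{C^2}{8k}>C.\qedhere
\]
\end{proof}

\subsection{Accelerating the game}

Let $\beta$ be a positive root. A \emph{crossing} is a positive root $\beta'\in W(\beta_1,\dots,\beta_k)\beta$ together with an index $j$ such that $s_j\beta'$ is negative.

\begin{lemma}\label{lem.euclid}
Let $J$ be Euclidean, and let $x_i<0$ for some $i\in J$. In polynomial time one can find either a crossing, or a positive root whose position is nonnegative on $J$ and which is reached from $\beta$ by a play inside $J$ starting with $i$.
\end{lemma}

\begin{proof}
Let $\eta=\sum_J\eta_j\beta_j$ be the null root, and put $\ell=-(\beta,\eta)$. For $j\in J$, the translation $u_j=s_{\eta-\beta_j}s_j$ can be written as a word of length $O(k)$ in the reflections of $J$. A direct calculation gives
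\begin{equation}\label{eq.translation}
u_j^m\beta=\beta-m\ell\beta_j+(mx_j+m^2\ell)\eta\qquad(m\in\bbZ).
\end{equation}
If $\ell\le0$, then $h(u_i^m\beta)\le h(\beta)-m$ for $m\ge1$. So $u_i^m\beta$ is negative for $m=h(\beta)+1$.

Let $\ell>0$. Removing an extending vertex leaves a Dynkin graph $J_0$, with Cartan matrix $A_0$. Applying $\prod_{j\in J_0}u_j^{m_j}$ adds $\ell A_0m$ to $x|_{J_0}$. If $m$ is obtained by rounding $-\ell^{-1}A_0^{-1}x|_{J_0}$, then the new position has absolute value at most $3\ell$ on $J_0$. The positive real roots of $J$ have the form $\alpha+a\eta$, with $\alpha$ a root of $J_0$ and $a\ge0$. Only $O(k^3)$ of them pair positively with our new vector, and each firing in $J$ lowers this number by one. So $O(k^3)$ firings lead to a root $\beta'$ whose position is nonnegative on $J$.

The same counting shows that every play inside $J$ from $\beta$ terminates. It ends in $\beta'$, because an orbit of the Weyl group of $J$ contains at most one vector whose position is nonnegative on $J$. If $\beta'$ is positive we are done.

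In the remaining cases we have a product of polynomially many factors $s_j$ and $u_j^m$ which makes $\beta$ negative. Regard it as a word in the $s_j$. Its length has polynomially many digits, and \eqref{eq.translation} computes the effect of any final segment on $\beta$ in polynomial time. Bisection now finds a crossing.
\end{proof}

\begin{algorithm}[Accelerated game]\label{alg.game}
Repeat the following \emph{round} until $x\ge0$ or a crossing has been found.
\begin{enumerate}
\item Choose $i$ with $x_i$ minimal. Let $J$ be the component of $\{j\mid x_j\le C|x_i|\}$ containing $i$.
\item If $J$ is Euclidean, apply Lemma~\ref{lem.euclid}. Otherwise fire $i$; if the result is negative, we have found a crossing.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop.game}
Algorithm~\ref{alg.game} stops after $O(k^7\log(2h(\beta)))$ rounds.
\end{proposition}

\begin{proof}
Disregard a final round which finds a crossing. The other rounds together form a play through positive roots, and each begins by firing its chosen vertex with an amount between $1$ and $h(\beta)$. So it suffices to show, for each $i$ and $r$, that fewer than $2C^2+2$ rounds choose $i$ with $r/2<|x_i|\le r$.

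Assume otherwise. At the start of each of these rounds all entries of the position are at least $-r$. Consider the two plays which run from the start of the first, respectively second, of these rounds to the start of the last. In both, the total amount fired at $i$ is at least $C^2r$. Lemma~\ref{lem.game} gives two Euclidean graphs. The second is contained in the first, so they are the same graph $J$.

By the inequalities in the lemma, $J$ is the graph chosen in the first of these rounds. That round therefore ends with a position which is nonnegative on $J$. As $x_i<0$ at the start of the second, some vertex $l\notin J$ adjacent to $J$ was fired in between. Just after its last such firing, $x_l$ equals the amount fired. This is at most $Cr$, by the definition of $J$ for the first play. Firing other vertices does not increase $x_l$, so $x_l\le Cr$ at the start of the second round. This contradicts Lemma~\ref{lem.game} for the second play.
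\end{proof}

\subsection{Finding the simple system}

\begin{algorithm}[Reduction]\label{alg.reduction}\mbox{}
\begin{enumerate}
\item Preparation. Change signs so that all elements of $B$ are positive, and delete repetitions. Number them so that $h(\beta_1)\le h(\beta_2)\le\cdots$.
\item Reduction. For $k=1,2,\dots$ apply Algorithm~\ref{alg.game} to $\beta_{k+1}$ and the obtuse set $\beta_1,\dots,\beta_k$. If it finds a crossing $(\beta',j)$, go to (c). Otherwise replace $\beta_{k+1}$ by the result and continue. When no vector is left, return $B$.
\item Exchange. Put $a=(\beta',\beta_j)$ and $\beta''=-s_j\beta'=a\beta_j-\beta'$. Interchange $\beta'$ and $\beta''$ if necessary, so that $h(\beta')\le h(\beta'')$. Replace $\beta_{k+1}$ by $\beta'$. If $a=2$ and $\eta=\beta_j-\beta'\ne0$, choose $\gamma\in\beta_j+\bbZ\eta$ with $0<h(\gamma)<h(\eta)$, and replace the pair $\beta_j,\beta'$ by $\gamma,\eta-\gamma$. Return to (a).
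\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm.reduction}]
No step changes $R(B)$. For the last replacement in (c), note that both pairs generate the set of roots $\pm(\beta_j+\bbZ\eta)$. This proves (a).

We claim that each exchange either at least halves the product of the heights, or creates a repetition without increasing the product. Heights do not increase in step (b), so $h(\beta_j)\le h(\beta_{k+1})$. Also $a\geq1$, since $\beta'$ and $\beta''$ are positive.

If $a=1$, then $h(\beta')\le h(\beta_j)/2$.

If $a=2$ and $\eta=0$, we get a repetition. If $\eta\ne0$, then $0\le h(\eta)<h(\beta_j)$. Moreover $h(\eta)\ne0$, as only finitely many roots have a given height. No root has height zero, so $\gamma$ exists, and $h(\gamma)h(\eta-\gamma)\le h(\beta_j)^2/4$.

If $a\ge3$, define pairwise distinct roots $\gamma_m$ for $m\in\bbZ$ by $\gamma_{-1}=\beta'$, $\gamma_0=\beta_j$ and $\gamma_{m-1}+\gamma_{m+1}=a\gamma_m$. Then $s_j\gamma_m=-\gamma_{-m}$. A reflection makes only finitely many positive roots negative, so the $\gamma_m$ are not all positive. Write $h(\gamma_m)=c\zeta^m+c'\zeta^{-m}$, where $\zeta+\zeta^{-1}=a$ and $\zeta>2$. From $h(\gamma_{-1})\le h(\gamma_1)$ we get $c\ge c'$, and hence $c'<0$. Therefore $h(\beta')<h(\beta_j)/\zeta<h(\beta_j)/2$.

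This proves the claim. By Proposition~\ref{prop.game} the algorithm stops in polynomial time. It returns an obtuse set $B'$ of positive roots with $R(B')=R(\Delta)$. Each $\alpha\in\Delta$ is a sum of elements of $B'$, and so belongs to $B'$. A further element $\beta\in B'$ would have $(\beta,\alpha)\le0$ for all $\alpha\in\Delta$, and then $(\beta,\beta)\le0$. Hence $B'=\Delta$.
\end{proof}

\section{Recognizing the quiver and recovering the tilting object}\label{sec.recover}

We now come to the main result. A quiver is given by its matrix $(b_{ij})$.

\begin{theorem}\label{thm.main}
There is a polynomial time algorithm which decides whether a quiver $Q$ is the quiver of a cluster-tilting object in some $\cC_\cH$. If so, it returns the quiver of $H$ or the weights of $\bbX$, and the classes $[T_i]\in K_0(\cH)$ of an object $T$ with $Q_T=Q$. It also returns the natural grading, the sink-source distribution and, for $\coh\bbX$, the ranks of the summands.
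\end{theorem}

\begin{remark}
The classes determine $T$ once parameters have been chosen. Theorem~\ref{thm.unique} describes all other solutions.
\end{remark}

The algorithm has three steps. We construct a lattice $L_d$, identify it with some $K_0(\cH)$, and then correct the classes $t_i$ by powers of $F$.

We may assume that $Q$ is connected, and we call it \emph{genuine} if it is of the form $Q_T$. Each computation below has a polynomial time bound in the situation it is designed for. We abandon any computation which exceeds this bound or cannot be carried out. The number $N$ is a fixed polynomial in the size of the input, large enough for the estimates below.

\subsection{Finding the lattice}

\begin{algorithm}[Step 1]\label{alg.one}\mbox{}
\begin{enumerate}
\item Give degree zero to the arrows on a spanning tree of the underlying simple graph. Cut the fundamental cycle of each remaining edge into chordless cycles, and give this edge the degree required by Proposition~\ref{prop.cycles}. Call the resulting grading $\hat d$.
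\item Find $r\in\bbZ^n$ with $\hat d_{ij}+r_i-r_j\ge0$ for all adjacent $i,j$. This is a shortest path problem.
\item Check that $d=\hat d^{\,r}$ is directed, and form $L_d$.
\end{enumerate}
\end{algorithm}

Let $Q=Q_T$. Then $\hat d$ and the natural grading give the same degree to every cycle. So (b) has a solution, and $d$ is directed by Lemma~\ref{lem.flip}. The same lemma gives $m\in\bbZ^n$ and an identification
\begin{equation}\label{eq.identify}
L_d=K_0(\cH),\qquad[T_i]=F^{m_i}t_i,\qquad d^m\text{ the natural grading},
\end{equation}
under which $B=\{e_1,\dots,e_n\}$ satisfies \eqref{eq.generate}.

We continue with Step 2A if $\Phi$ has a real eigenvalue greater than one, and with Step 2B otherwise.

\subsection{Finding a hereditary algebra}

Let $\rho$ be the largest real eigenvalue of $\Phi$. Let $\psi(z)$ be the characteristic polynomial divided by $z-\rho$. We use the standard fact that in $\bbQ(\rho)$ one can determine signs, and approximate to polynomially many digits, in polynomial time.

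\begin{algorithm}[Step 2A]\label{alg.twoA}\mbox{}
\begin{enumerate}
\item Write $\eu x{\psi(\Phi)y}=f_0(x)g_0(y)$, with linear forms $f_0,g_0$ such that $\max_i|f_0(e_i)|=1$.
\item For each of the forms $h=f_0\pm\rho^{2j/(n+1)}g_0$ with $0\le j\le n$, round the values $2^Nh(e_i)$ to integers. Apply Theorem~\ref{thm.reduction} to $\{e_1,\dots,e_n\}$ and the resulting integral form.
\item Look for an output which is a basis of $L_d$ whose Gram matrix is the Euler matrix of a connected wild acyclic quiver.
\end{enumerate}
\end{algorithm}

If this succeeds, then $L_d$ is identified with some $K_0(\cH_H)$, and the $e_i$ are roots by Theorem~\ref{thm.reduction}(a).

The point of the next proof is that the plane spanned by $f$ and $g$ meets chambers for which $\Phi$ is a Coxeter element. For the corresponding property of the Coxeter axis in affine type, see \cite{PS}.

\begin{proposition}\label{prop.twoA}
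If $Q=Q_T$ with $\cH=\cH_H$, then Step 2A succeeds.
\end{proposition}

\begin{proof}
We use \eqref{eq.identify}. The map $\psi(\Phi)$ is a nonzero multiple of the projection onto the $\rho$-eigenline. So $f_0$ and $g_0$ exist, and they are multiples of the forms $f$ and $g$ of Theorem~\ref{thm.perron}. Both relative signs are tried, and replacing $h$ by $-h$ only changes the sign of a simple system. We may therefore assume that $f_0=f$ and $g_0=\pm g$, and consider $h=f+\kappa g$ with $\kappa=\rho^{2j/(n+1)}$.

\emph{Choice of $\kappa$.} The roots with $fg<0$ are the $\pm[\tau^aP_i]$. On these, $\log|f/g|$ takes values in at most $n$ cosets of $(2\log\rho)\bbZ$. So for one of the $n+1$ choices of $\kappa$, the number $\log\kappa$ has distance at least $\epsilon=(\log\rho)/(n+1)$ from all these values. Using $|u-v|\ge\sqrt{uv}\,|\log(u/v)|$ for $u,v>0$, we obtain for every root $x$
\begin{equation}\label{eq.lower}
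|h(x)|\ge\min(1,\epsilon)\sqrt{|f(x)g(x)|}>0.
\end{equation}

\emph{The simple system.} The form $h$ is positive on the regular indecomposables. The numbers
\[
h[\tau^{-a}P_i]=\rho^af[P_i]+\kappa\rho^{-a}g[P_i]\qquad(a\in\bbZ)
\]
increase strictly from $-\infty$ to $\infty$. The preprojective modules are the $\tau^{-a}P_i$ with $a\ge0$, and the preinjective ones are the $\tau^{-a}P_i[1]$ with $a<0$. So $h$ is negative on only finitely many indecomposable modules. Hence it is positive on a simple system $\Delta=w\Delta_H$ with $w\in W(\Delta_H)$.

Moreover, exactly $n$ roots $x$ satisfy $h(x)>0>h(\Phi x)$, namely one in the $\Phi$-orbit of each $[P_i]$. Thus $\Phi$ has length $n$ with respect to $\Delta$, say $\Phi=s_{\alpha_1}\cdots s_{\alpha_n}$ with $\alpha_i\in\Delta$. By Theorem~\ref{thm.hurwitz}(a), $(\alpha_1,\dots,\alpha_n)$ is an exceptional basis. So it is an ordering of $\Delta$, and its Gram matrix is the Euler matrix of an acyclic quiver with the same graph as $H$.

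\emph{Sizes.} Suppose that there are $b$ arrows $P_i\to P_j$. The almost split sequences starting in $P_i$ and ending in $P_j$ give
\[
bf[P_j]\le(1+\rho)f[P_i],\qquad bf[P_i]\le(1+\rho^{-1})f[P_j].
\]
So $b\le1+\rho\le2^{\poly}$, where $\poly$ stands for a polynomial in the size of the input. Hence the Euler form and $\Phi$ have polynomial size in the basis $\Delta$.

For $\alpha\in\Delta$, the nonzero number $f(\alpha)g(\alpha)=\pm\eu\alpha{\psi(\Phi)\alpha}$ is therefore the value at $\rho$ of an integral polynomial of degree less than $n$ and of polynomial size. It is an algebraic integer of degree at most $n$ whose conjugates are bounded by $2^{\poly}$. So its absolute value is at least $2^{-\poly}$. The same holds for $\rho-1$. By \eqref{eq.lower} we get $h(\alpha)\ge2^{-\poly}$.

On the other hand $|h(e_i)|\le2^{\poly}$, by the normalization of $f_0$. So the roots $e_i$ have $\Delta$-coordinates of polynomial size. Inverting the base change, we see that $\Delta$ has polynomial size in the basis $e_1,\dots,e_n$. For $N$ large enough the rounded form is thus still positive on $\Delta$, and Theorem~\ref{thm.reduction}(b) returns $\Delta$.
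\end{proof}

\subsection{Finding a weighted projective line}

\begin{algorithm}[Step 2B]\label{alg.twoB}\mbox{}
\begin{enumerate}
\item Compute a primitive vector $\delta$ in the radical of $(-,-)$, and coordinates $c_1,\dots,c_{n-1}$ on $L_d/\bbZ\delta$. Put $\rk=\eu-\delta$ and $h=2^{nN}\rk+\sum_j2^{jN}c_j$.
\item Apply Theorem~\ref{thm.reduction} to $h$ and the images of the $e_i$ in $L_d/\bbZ\delta$. Check that the output consists of one vector of rank one, and of vectors of rank zero forming a union of graphs of type $A$. Lift the first vector to $o\in L_d$.
\item For each of the $O(n^2)$ roots of these graphs, look for a lift whose $\Phi$-orbit has at most $n$ elements and sum $\delta$. Let $p_i$ be the lengths of the distinct orbits found. In the $i$-th orbit choose $\sigma_i$ with $\eu o{\sigma_i}=1$.
\item Check that the $\Phi^j\sigma_i$ with $0<j<p_i$, together with $o$ and $o+\delta$, form a basis of $L_d$ with the Gram matrix of the standard basis for the weights $p_i$.
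\end{enumerate}
\end{algorithm}

If this succeeds, then $L_d$ is identified with some $K_0(\coh\bbX)$. The vectors returned in (b) lie in $R(\Delta_\bbX)$ by Lemma~\ref{lem.star}. So the $e_i$ are roots by Theorem~\ref{thm.reduction}(a).

\begin{proposition}\label{prop.twoB}
If $Q=Q_T$ with $\cH=\coh\bbX$, then Step 2B succeeds. Moreover $T$ and \eqref{eq.identify} can be chosen so that the computed vector $\delta$ is the class of an ordinary simple sheaf.
\end{proposition}

\begin{proof}
We begin with the second claim. If $\bbX$ is not tubular, only a sign has to be corrected, and we do so by adding a constant to $m$. If $\bbX$ is tubular, we replace $T$ by $GT$ as in the proof of Theorem~\ref{thm.unique}(b).

The ranks of the $e_i$ have polynomial size. By Lemma~\ref{lem.star}(c), so do their $\Delta_\bbX$-coordinates. The $e_i$ span $L_d/\bbZ\delta$, so by Cramer's rule the $c_j$ have polynomial size on $\Delta_\bbX$, and hence on all roots of rank zero or one. For $N$ large enough, $h$ is therefore nonzero on the roots of rank zero and positive on those of rank one.

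It follows that $h$ is positive on $w\Delta_\bbX$ for some $w$ in the finite Weyl group of the arms. Theorem~\ref{thm.reduction}(b) returns this simple system. By Lemma~\ref{lem.star}, the basis in (d) is a twist of the standard basis.
\end{proof}

\subsection{Finding $T$}

At this point $L_d$ is identified with some $K_0(\cH)$, and all elements of $R_d$ are roots. Whether a root is effective can be tested in polynomial time.

\begin{algorithm}[Step 3]\label{alg.three}\mbox{}
\begin{enumerate}
\item Look for $r\in\bbZ^n$, with $r_1\in\{0,1\}$, such that $d^r$ takes values in $\{0,1\}$ and $r_i$ is even exactly when $t_i$ is effective. These conditions determine $r_i-r_j$ for adjacent vertices, so there is only one candidate to check.
\item Put $x_i=F^{r_i}t_i$. Accept $Q$ if $\eu{x_i}{x_j}\ge0$ for all $i,j$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
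We run the three steps, and reject $Q$ if one of them fails. This takes polynomial time.

Suppose that $Q$ is accepted. By Lemma~\ref{lem.flip} we may identify $L_{d^r}$ with $K_0(\cH)$ so that $t_i'=x_i$. Suitably ordered, the $x_i$ form an exceptional basis of effective roots. By Proposition~\ref{prop.realize} they are the classes of the summands of a tilting object $T$. Then $e_i'=[S_i]$, and \eqref{eq.euler} shows that $Q_T=Q$, with natural grading $d^r$. By Theorem~\ref{thm.bow}(a), $T_i$ is a source exactly when $e_i'$ is effective. For $\coh\bbX$ the ranks are the numbers $\eu{x_i}\delta$.

Conversely, let $Q$ be genuine. Steps 1 and 2 succeed by \eqref{eq.identify} and Propositions~\ref{prop.twoA} and~\ref{prop.twoB}. Compare the identification found in Step 2 with \eqref{eq.identify}. In Step 2A the two forms $f$ are proportional, and in Step 2B the two vectors $\delta$ agree. So the two notions of effectivity agree up to a global sign. Hence $m$ plus a suitable constant satisfies the conditions of Step 3(a). For this $r$ we have $\eu{x_i}{x_j}=\dim\Hom_\cH(T_i,T_j)\ge0$, and $Q$ is accepted.
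\end{proof}

\begin{corollary}\label{cor.acyclic}\mbox{}
\begin{enumerate}
\item One can decide in polynomial time whether a quiver is mutation equivalent to an acyclic quiver.
\item Mutation equivalence of two quivers, up to isomorphism, is decidable if one of them is mutation-acyclic. It is decidable in polynomial time if one of them comes from a weighted projective line.
\end{enumerate}
\end{corollary}

\begin{proof}
The quivers of the cluster-tilting objects of $\cC_\cH$ form one mutation class \cite{BMRRT,FG1}. We may treat connected components separately.

(a) Quivers mutation equivalent to a Dynkin quiver can be recognized in polynomial time \cite{DC}. By Theorems~\ref{thm.unique} and~\ref{thm.main}, any other connected quiver is mutation-acyclic if and only if the algorithm returns a wild algebra $H$ or domestic weights.

(b) For the second claim, apply Theorem~\ref{thm.main} to both quivers and compare the weights. For the first, check by (a) that both quivers are mutation-acyclic, and find an acyclic quiver in each class. Two acyclic quivers are mutation equivalent exactly when they are related by mutations at vertices without incoming or without outgoing arrows \cite{CK}. This is a finite check.
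\end{proof}

\section{Conclusions and open questions}\label{sec.conclusions}

The questions of \cite[Section~7]{BOW} now have the following answers, starting from the ungraded quiver $Q$.
\begin{enumerate}
\item One can decide in polynomial time whether $Q$ comes from a hereditary algebra, from a weighted projective line, or from neither. In the second case one obtains the weights, also in wild type.
\item The parameters cannot be recovered from $Q$. The ungraded algebra $\Gamma$ does determine $D^b(\cH)$, by Corollary~\ref{cor.algebra}.
\item Outside tubular type, the grading, the ranks and the sink-source distribution are unique, and can be computed in polynomial time.
\item In tubular type, Corollary~\ref{cor.tubular} gives the exact numbers of gradings and distributions. They are at most $n$ and $2n$. The ranks determine both data, by Theorem~\ref{thm.unique}(c). To compute them, choose $\delta$ in Step 2B by solving $\eu{t_i}\delta=\pm\rk T_i$ in the radical; here $n\le10$.
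\end{enumerate}

Two problems remain open. First, our algorithm does not produce a sequence of quiver mutations leading to an acyclic quiver or a squid. Once $Q$ is accepted, exhaustive search finds one, but we do not know a good bound on its length. Second, the method depends on the existence of the Euler form, and does not decide mutation equivalence of two arbitrary quivers.

\begin{thebibliography}{BMRRT}

\bibitem[ABBS]{ABBS} I. Assem, M. Blais, T. Br\"ustle and A. Samson. Mutation classes of skew-symmetric $3\times3$-matrices. \emph{Comm. Algebra} 36 (2008).

\bibitem[AHJL]{AHJL} K. T. K. Armstrong-Williams, E. Hirst, B. Jackson and K.-H. Lee. Mutation-acyclicity in rank four is decidable but not semialgebraic. arXiv:2610.36179.

\bibitem[AO]{AO} C. Amiot and S. Oppermann. Cluster equivalence and graded derived equivalence. \emph{Doc. Math.} 19 (2014).

\bibitem[ASS]{ASS} I. Assem, R. Schiffler and V. Shramchenko. Cluster automorphisms. \emph{Proc. Lond. Math. Soc.} 104 (2012).

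\bibitem[BBH]{BBH} A. Beineke, T. Br\"ustle and L. Hille. Cluster-cyclic quivers with three vertices and the Markov equation. \emph{Algebr. Represent. Theory} 14 (2011).

\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten and D. Smith. Mutation of cluster-tilting objects and potentials. \emph{Amer. J. Math.} 133 (2011).

\bibitem[BKL]{BKL} M. Barot, D. Kussin and H. Lenzing. The cluster category of a canonical algebra. \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem[BMR]{BMR} A. B. Buan, R. Marsh and I. Reiten. Cluster mutation via quiver representations. \emph{Comment. Math. Helv.} 83 (2008).

\bibitem[BMRRT]{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov. Tilting theory and cluster combinatorics. \emph{Adv. Math.} 204 (2006).

\bibitem[BOW]{BOW} M. A. Bertani-{\O}kland, S. Oppermann and A. Wr{\aa}lsen. Graded mutation in cluster categories coming from hereditary categories with a tilting object. arXiv:1009.4812.

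\bibitem[BWY]{BWY} B. Baumeister, P. Wegener and S. Yahiatene. Extended Weyl groups, Hurwitz transitivity and weighted projective lines I: Generalities and the tubular case. arXiv:1808.05083.

\bibitem[CB]{CB} W. Crawley-Boevey. Exceptional sequences of representations of quivers. \emph{Carleton-Ottawa Math. Lecture Note Ser.} 14 (1992).

\bibitem[CK]{CK} P. Caldero and B. Keller. From triangulated categories to cluster algebras II. \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006).

\bibitem[D]{D} M. Dyer. Reflection subgroups of Coxeter systems. \emph{J. Algebra} 135 (1990).

\bibitem[DC]{DC} E. S. Dias and D. Castonguay. Polynomial recognition of cluster algebras of finite type. \emph{J. Algebra} 457 (2016).

\bibitem[FG1]{FG1} C. Fu and S. Geng. On cluster-tilting graphs for hereditary categories. arXiv:1811.04735.

\bibitem[FG2]{FG2} C. Fu and S. Geng. On cluster categories of weighted projective lines with at most three weights. arXiv:2004.10595.

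\bibitem[FN]{FN} S. Fomin and S. Neville. Cyclically ordered quivers. arXiv:2406.03604.

\bibitem[GL]{GL} W. Geigle and H. Lenzing. A class of weighted projective curves arising in representation theory of finite dimensional algebras. \emph{Lecture Notes in Math.} 1273 (1987).

\bibitem[H]{H} D. Happel. A characterization of hereditary categories with tilting object. \emph{Invent. Math.} 144 (2001).

\bibitem[IS]{IS} K. Igusa and R. Schiffler. Exceptional sequences and clusters. \emph{J. Algebra} 323 (2010).

\bibitem[K]{K} V. G. Kac. Infinite root systems, representations of graphs and invariant theory. \emph{Invent. Math.} 56 (1980).

\bibitem[LM1]{LM1} H. Lenzing and H. Meltzer. Sheaves on a weighted projective line of genus one, and representations of a tubular algebra. \emph{CMS Conf. Proc.} 14 (1993).

\bibitem[LM2]{LM2} H. Lenzing and H. Meltzer. The automorphism group of the derived category for a weighted projective line. \emph{Comm. Algebra} 28 (2000).

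\bibitem[LM3]{LM3} H. Lenzing and H. Meltzer. Exceptional sequences determined by their Cartan matrix. \emph{Algebr. Represent. Theory} 5 (2002).

\bibitem[M1]{M1} H. Meltzer. Exceptional sequences for canonical algebras. \emph{Arch. Math.} 64 (1995).

\bibitem[M2]{M2} H. Meltzer. Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines. \emph{Mem. Amer. Math. Soc.} 171 (2004), no.~808.

\bibitem[Mo]{Mo} S. Mozes. Reflection processes on graphs and Weyl groups. \emph{J. Combin. Theory Ser. A} 53 (1990).

\bibitem[N]{N} S. Neville. Mutation-acyclic quivers are totally proper. arXiv:2409.17832.

\bibitem[PS]{PS} G. Paolini and M. Salvetti. Proof of the $K(\pi,1)$ conjecture for affine Artin groups. \emph{Invent. Math.} 224 (2021).

\bibitem[PT]{PT} J. A. de la Pe\~na and M. Takane. Spectral properties of Coxeter transformations and applications. \emph{Arch. Math.} 55 (1990).

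\bibitem[R]{R} C. M. Ringel. The spectral radius of the Coxeter transformations for a generalized Cartan matrix. \emph{Math. Ann.} 300 (1994).

\bibitem[S]{S} A. Seven. Cluster algebras and symmetric matrices. arXiv:1201.4270.

\bibitem[T]{T} M. Takane. On the Coxeter transformation of a wild algebra. \emph{Arch. Math.} 63 (1994).

\bibitem[WY]{WY} P. Wegener and S. Yahiatene. A note on non-reduced reflection factorizations of Coxeter elements. \emph{Algebr. Comb.} 3 (2020); arXiv:1901.05781.

\end{thebibliography}
\end{document}
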